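\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prpn}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\TO}{\mathrm{Top}/\mathrm{O}}
\newcommand{\pt}{\mathrm{pt}}

\title{Realizing congruence subgroups on a product of\\ homotopy spheres by means of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a smooth manifold homeomorphic to $(S^k)^n$, with $k$ odd and $(k,n)\neq(1,4)$. We give a short proof of the theorem of Basu and Farrell that the diffeomorphisms of $M$ realize a congruence subgroup of $\SL_n(\Z)$ on $H_k(M;\Z)$. It rests on smoothing theory and one identity for reflections of a sphere, and it does not use the congruence subgroup property. It also gives an explicit level and includes the case $n=2$.
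\end{abstract}

\tableofcontents

\section{Introduction}

The diffeomorphisms of a closed manifold $M$ act on its homology, and a basic problem is to describe this action.
\begin{center}
\emph{Which automorphisms of $H_*(M;\Z)$ are induced by diffeomorphisms?}
\end{center}
We consider smooth manifolds $M$ homeomorphic to $(S^k)^n$ with $k$ odd, such as products of homotopy $k$-spheres. Write $\mathfrak{R}(M)<\GL_n(\Z)$ for the image of $\mathrm{Diff}(M)$ acting on $H_k(M;\Z)\cong\Z^n$. Write $\Gamma_n(N)$ for the group of matrices in $\SL_n(\Z)$ congruent to $I$ modulo $N$. It is normal in $\GL_n(\Z)$, so whether it lies in $\mathfrak{R}(M)$ does not depend on a choice of basis.

Lucas and Saeki \cite{LS} treated the product of standard spheres. Motivated by Zimmer's program, Basu and Farrell \cite{BF} allowed an arbitrary smooth structure. They proved that $\mathfrak{R}(M)$ contains some $\Gamma_n(N)$ if $k=1$, $n\neq4$ or if $k>1$, $n\geq3$. We shall prove their theorem in the following sharper form.

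\begin{mainthm}
Let $k$ be odd and $(k,n)\neq(1,4)$. Let $N>0$ be an even integer which annihilates the finite groups $\pi_{kr}(\TO)$ for $1\leq r\leq n$. Then $\Gamma_n(N)\subseteq\mathfrak{R}(M)$ for every smooth manifold $M$ homeomorphic to $(S^k)^n$.
\end{mainthm}

The proof in \cite{BF} first constructs self-homotopy equivalences by means of Whitehead products. It then shows that a fixed power of each is homotopic to a diffeomorphism, using the surgery exact sequence and Novikov's theorem on Pontrjagin classes, with a separate argument for tori. Finally it applies Margulis' normal subgroup theorem and the congruence subgroup property \cite{BLS,Men}.

Our argument has two steps and is the same for all odd $k$. In \S\ref{sec:refl} we realize every matrix congruent to $I$ modulo $2$ by a diffeomorphism of the standard product which acts \emph{linearly} on the coordinate classes in stable cohomotopy. In \S\ref{sec:smooth} we observe that such a diffeomorphism fixes every smooth structure, up to isotopy, once its matrix is congruent to $I$ modulo $N$. The one deep ingredient is the general classification of smoothings, recalled as Theorem \ref{KS}. The only group theory needed is the Euclidean algorithm.

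Several of the ideas are borrowed. The diffeomorphisms of \S\ref{sec:refl} and their action on ordinary homology are those of Lucas and Saeki (cf.\ \cite[\S2]{BF}). The homotopy in Lemma \ref{refl} is the classical one showing that the characteristic map of the tangent bundle of a sphere is stably trivial (cf.\ \cite[\S23]{St}). Studying smooth structures through the cohomology theory defined by $\TO$ is a standard method. The closest work we know is that of Bustamante and Tshishiku \cite{BT} and of Bustamante, Krannich, Kupers and Tshishiku \cite{BKKT}, who apply smoothing theory to the symmetries of exotic tori. What we add is the use of stable linearity to replace the arithmetic theorems.

\section{Reflections on the standard product}\label{sec:refl}

Let $k$ be odd, let $S^k$ be the unit sphere of $V=\R^{k+1}$, and let $X=(S^k)^n$ have the product smooth structure. We denote unreduced stable cohomotopy by $\pi^*$. This is a multiplicative cohomology theory with $\pi^k(\pt)=0$ and $\pi^k(S^k)=\Z u$, where $u$ is the class of the identity map. For a map $x:B\to S^k$ we put $[x]=x^*u\in\pi^k(B)$. The coordinate projections $x_i:X\to S^k$ give classes $u_i=[x_i]\in\pi^k(X)$.

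\begin{prpn}\label{linear}
If $A=(a_{ij})\in\GL_n(\Z)$ is congruent to $I$ modulo $2$, then there is a diffeomorphism $f$ of $X$ such that
\begin{equation}\label{lin}
f^*u_i=\sum_{j}a_{ij}u_j\quad\text{in }\pi^k(X),\qquad 1\leq i\leq n.
\end{equation}
\end{prpn}

Restricting \eqref{lin} to the $j$th factor shows that $x_i\circ f$ has degree $a_{ij}$ on that factor. Thus $f$ induces $A$ on $H_k(X;\Z)$ in the standard basis.

For a unit vector $y$ in a Euclidean space, let $r_y(v)=v-2\langle v,y\rangle y$ be the reflection in $y^\perp$. The key to the proposition is the following identity.

\begin{lmm}\label{refl}
For any maps $x,y:B\to S^k$ we have $[r_y(x)]=2[y]-[x]$.
\end{lmm}

\begin{proof}
By naturality we may take $x$ and $y$ to be the two projections of $B=S^k\times S^k$. Let $D$ be the unit disc of $V$, and consider the exact sequence
\[
\pi^k(D\times S^k)\longrightarrow\pi^k(S^k\times S^k)\stackrel{\delta}{\longrightarrow}\pi^{k+1}(D\times S^k,\,S^k\times S^k).
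\]
The classes $\delta[x]$ and $\delta[r_y(x)]$ are the pullbacks of $\delta u\in\pi^{k+1}(D,S^k)$ under the maps of pairs
\[
p(v,y)=v,\qquad p'(v,y)=r_y(v).
\]
Identify $D/S^k$ radially with the one-point compactification $S^V$. Then $p$ and $p'$ become maps $S^V\wedge S^k_+\to S^V$, given by the same formulas. The suspension of $p'$ is $(w,y)\mapsto r_{(y,0)}(w)$, where now $w\in V\oplus\R$. The homotopy
\[
(w,y)\longmapsto r_{(y\cos t,\,\sin t)}(w),\qquad 0\leq t\leq\pi/2,
\]
deforms it to $(w,y)\mapsto r_{(0,1)}(w)$, which is the suspension of $p$ followed by a map of degree $-1$. So $p'=-p$ stably, and $\delta\big([r_y(x)]+[x]\big)=0$.

By exactness, $[r_y(x)]+[x]=m[y]$ for some $m\in\Z$. On the diagonal $x=y$, the map $r_y(x)$ is the antipodal map, which has degree $1$ because $k$ is odd. Hence $m=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $G$ be the set of $A\in\GL_n(\Z)$ for which \eqref{lin} holds for some diffeomorphism $f$. If $f$ and $g$ correspond to $A$ and $A'$, then $f\circ g$ corresponds to $AA'$ and $f^{-1}$ to $A^{-1}$. So $G$ is a group.

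Fix a point $e\in S^k$. For $j\neq i$, consider the smooth involutions of $X$ which change only the $i$th coordinate, by
\[
x_i\longmapsto r_e(x_i)\qquad\text{and}\qquad x_i\longmapsto r_{x_j}(x_i).
\]
They fix $u_l$ for $l\neq i$. By Lemma \ref{refl} they send $u_i$ to $-u_i$ and to $2u_j-u_i$ respectively, since a constant map has class $0$. Hence $G$ contains the matrices of the following row operations: changing the sign of a row, and adding $\pm2$ times one row to another.

These operations preserve the condition $A\equiv I\pmod 2$, and it remains to check that they reduce any such $A$ to $I$. For $i>1$ the entry $a_{11}$ is odd and $a_{i1}$ is even, so their absolute values differ. As long as $a_{i1}\neq0$, we can lower the larger absolute value by adding $\pm2$ times the other row, because $|a-2b|<a$ whenever $0<b<a$. We therefore reach $a_{i1}=0$ for all $i>1$. Repeating this with rows $2,\dots,n$ in the second column, and so on, makes $A$ upper triangular. Its diagonal entries are then $\pm1$ and its other entries are even, so the same operations bring it to $I$.
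\end{proof}

\begin{rem}
For an arbitrary map $S^k\times S^k\to S^k$, the pullback of $u$ has a third term, a multiple of $[x][y]$ by an element of the $k$th stable stem. This term is nonzero for the multiplication of $S^1$. The point of Lemma \ref{refl} is that it vanishes for reflections.
\end{rem}

\section{Congruence subgroups and smooth structures}\label{sec:smooth}

We first state the results of Kirby--Siebenmann, Kervaire--Milnor and Boardman--Vogt that we use. Here $\TO$ is the homotopy fibre of $B\mathrm{O}\to B\mathrm{Top}$, and $\Theta_i$ is the group of homotopy $i$-spheres.

\begin{thm}\label{KS}
\textup{(i)} Let $W$ be a closed smooth manifold of dimension at least $5$. Each homeomorphism $h:W\to M$ onto a smooth manifold has a class $c(h)\in[W,\TO]$, and
\begin{itemize}
\item[\textup{(a)}] $c(h\circ f)=f^*c(h)$ for every diffeomorphism $f$ of $W$;
\item[\textup{(b)}] if $h,h':W\to M$ satisfy $c(h)=c(h')$, then $h'\circ h^{-1}$ is isotopic to a diffeomorphism of $M$.
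\end{itemize}
\textup{(ii)} $\TO$ is an infinite loop space with finite homotopy groups. These are $0$ in degrees $0,1,2,4$, $\Z/2$ in degree $3$, and $\Theta_i$ in degree $i\geq5$.
\end{thm}

The class $c(h)$ is that of the stable vector bundle $h^*TM-TW$, with the topological trivialization given by $h$. Property (a) comes directly from this definition, since $df$ identifies $TW$ with $f^*TW$ as a vector bundle. Property (b) is the classification of smoothings up to concordance \cite[Essay IV, Theorems 4.1 and 10.1]{KS}, together with the fact that concordance implies isotopy \cite[Essay I, Theorem 4.1]{KS}. For (ii) see \cite[pp.~215--216]{BV}, \cite[Essay V, \S5]{KS} and \cite{KM}.

Now let $X=(S^k)^n$ as before, and let $N$ be as in the Theorem.

\begin{lmm}\label{trivial}
If $f:X\to X$ satisfies \eqref{lin} with $A\equiv I\pmod N$, then $f^*$ is the identity on $[X,\TO]$.
\end{lmm}

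\begin{proof}
By Theorem \ref{KS}(ii) there is a cohomology theory $E^*$, represented by a spectrum, with $E^0(B)=[B,\TO]$ and $E^{-q}(\pt)=\pi_q(\TO)$ for $q\geq0$. As for any such theory, $E^*(B)$ is naturally a module over $\pi^*(B)$ (see \cite[Part III, \S9]{Ad}). The suspension isomorphism gives
\[
E^q(S^k\times B)=E^q(B)\oplus u\cdot E^{q-k}(B),
\]
where we omit pullbacks along projections. Applying this $n$ times, we see that every element of $E^0(X)$ is a sum of monomials
\[
u_{i_1}\cdots u_{i_r}\cdot\theta,\qquad 1\leq r\leq n,\quad\theta\in E^{-kr}(\pt)=\pi_{kr}(\TO).
\]
There is no term with $r=0$, as $\TO$ is connected. By \eqref{lin} we have $f^*u_i=u_i+Nv_i$ for some $v_i\in\pi^k(X)$. Since $N\theta=0$,
\[
f^*(u_{i_1}\cdots u_{i_r}\cdot\theta)=(u_{i_1}+Nv_{i_1})\cdots(u_{i_r}+Nv_{i_r})\cdot\theta=u_{i_1}\cdots u_{i_r}\cdot\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Theorem]
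Let $A\in\Gamma_n(N)$. Since $N$ is even, Proposition \ref{linear} gives a diffeomorphism $f$ of $X$ satisfying \eqref{lin}. Choose a homeomorphism $h:X\to M$, and use it to carry the standard basis of $H_k(X;\Z)$ to $H_k(M;\Z)$. Then $h\circ f\circ h^{-1}$ induces $A$.

If $kn\geq5$, then Theorem \ref{KS}(a) and Lemma \ref{trivial} give
\[
c(h\circ f)=f^*c(h)=c(h).
\]
By Theorem \ref{KS}(b), $h\circ f\circ h^{-1}$ is isotopic to a diffeomorphism, so $A\in\mathfrak{R}(M)$.

If $kn\leq3$, we may choose $h$ to be a diffeomorphism, because homeomorphic smooth manifolds of dimension at most $3$ are diffeomorphic \cite{Moi,Mun}. Then $h\circ f\circ h^{-1}$ is itself a diffeomorphism. Finally, as $k$ is odd, $kn=4$ occurs only in the excluded case $(k,n)=(1,4)$.
\end{proof}

\begin{rem}
A closed smooth manifold homotopy equivalent to a torus is homeomorphic to it (see the introduction of \cite{BKKT} for references). The Theorem therefore applies to all homotopy tori of dimension $n\neq4$, as does the result of \cite{BF}. One may take $N=2$ for $n=5,6$ and $N=28$ for $n=7$.
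\end{rem}

\begin{rem}
The finiteness of $[X,\TO]$, together with the diffeomorphisms of \cite{LS}, already shows by counting orbits that $\mathfrak{R}(M)$ has finite index. To pass from there to a congruence subgroup one needs the congruence subgroup property, which is a deep theorem for $n\geq3$ and is false for $n=2$. Lemmas \ref{refl} and \ref{trivial} remove that step.

On the other hand, some input comparing the smooth and topological categories is to be expected. For $0<r<n$ the group $\Gamma_n(N)$ fixes no nonzero vector of $H^{kr}(M;\Q)=\Lambda^rH^k(M;\Q)$. So the Theorem forces the rational Pontrjagin classes of $M$ in these degrees to vanish, which is a case of Novikov's theorem.
\end{rem}

\end{document}
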